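\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\van}{B^{1/3}_{3,c(\NN)}}
\newcommand{\bes}{B^{1/3}_{3,\infty}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Energy conservation beyond the critical class]{Energy conservation for the Euler equations at and beyond the Onsager critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov, Constantin, Friedlander and Shvydkoy proved that weak solutions of the Euler equations in $L^3\van$ conserve energy. We strengthen their theorem by showing that the energy flux is controlled by the wedge product of two velocity increments. It follows that a bounded solution conserves energy whenever its increments are $o(|h|\log(1/|h|))$ in $L^1$. This rate is sharp for the vanishing of the flux. We also prove conservation for every bounded solution whose vorticity is a measure. For bounded solutions in $L^3\bes$, the $L^1$ norm of the mollified vorticity may even grow like any power less than one of the logarithm of the scale, and this exponent is sharp in the same sense.
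\end{abstract}

\maketitle

\section{Introduction}

We consider an ideal incompressible fluid in $\RR^d$, $d\ge2$, with velocity $u$ and pressure $p$ governed by
\begin{equation}\label{euler}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
The case of main interest is $d=3$. Smooth solutions keep the energy $E(t)=\frac12\|u(t)\|_2^2$ constant. Onsager \cite{O} predicted that weak solutions do so down to one third of a derivative, and no further. After the work of Eyink \cite{E}, Constantin, E and Titi \cite{CET} and Duchon and Robert \cite{DR}, conservation in the class $L^3(0,T;\van)$ was proved by Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS}. They also exhibited a vector field in the critical space $\bes$ whose flux does not vanish. Below the threshold, non-conservative solutions were constructed by Isett \cite{I} and, on the $L^3$ scale, by Giri, Kwon and Novack \cite{GKN}. At the threshold we know of such solutions only in the presence of a force; see Cheskidov and Peng \cite{CP}.

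The theorem of \cite{CCFS} has been extended in two directions. The first weakens the smallness required of the increments $\delta_hu=u(\cdot+h)-u$. Fjordholm and Wiedemann \cite{FW} need it only on average in $h$. Wang, Wei and Ye \cite{WWY} need it only for the two horizontal components. The second direction concerns discontinuous flows, and begins with Shvydkoy's treatment of regular vortex sheets \cite{S}. De Rosa and Inversi \cite{DI} proved conservation in $L^\infty_{t,x}\cap L^1_tBV_x$, and Inversi \cite{Inv} replaced $BV$ by $BD$. For bounded solutions whose vorticity is a measure, conservation is obtained in \cite{Inv} under the additional hypothesis that the vorticity does not charge a certain singular set of the velocity. In two dimensions, Huysmans \cite{H} has recently lowered the time integrability in the criterion on $\|\omega\|_{3/2}$.

In this paper we show that the increments need not be small. It is enough that they be nearly parallel. In Section~\ref{s:flux} we prove that every weak solution satisfies
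\[
|E(t)-E(0)|\le C\liminf_{\ell\to0}\frac1\ell\int_0^T\!\!\int_{\RR^d}\fint_{B_\ell}\fint_{B_\ell}|\delta_hu\wedge\delta_ku|\,|\delta_hu|\,dh\,dk\,dx\,dt .
\]
This contains the energy theorems of \cite{CCFS,FW} and Theorem~1.1 of \cite{WWY}. The common direction of the increments may depend arbitrarily on position, time and scale.

The wedge product also vanishes across a jump, and for that reason it can be summed over scales. In Section~\ref{s:sum} we deduce that a bounded solution conserves energy if
\[
\int_0^T\|\delta_hu\|_1\,dt=o\big(|h|\log(1/|h|)\big).
\]
The hypothesis of \cite{DI} is the bound $O(|h|)$. Our condition admits fields that lie outside $\bes$. In Section~\ref{s:example} we show that the flux need not vanish when $o$ is replaced by $O$.

Section~\ref{s:vort} deals with the vorticity. We first remove the additional hypothesis of \cite{Inv}, so that all bounded solutions with measure vorticity conserve energy. We then allow the $L^1$ norm of the vorticity at scale $\ell$ to grow like $\log^\alpha(1/\ell)$. For bounded solutions in $L^3\bes$ every $\alpha<1$ is admissible, and the flux need not vanish for $\alpha=1$. Without a Besov assumption every $\alpha<1/2$ is admissible.

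Some questions are left open. As in \cite{CCFS}, our example is a vector field and not a solution, so we do not decide whether a solution in $L^3\bes$ can dissipate. We expect that $\alpha<1$ suffices for all bounded solutions, but have not proved it. We also do not recover the $BD$ theorem of \cite{Inv}.

\section{Preliminaries}

We write $B_\ell$ for the ball of radius $\ell$ about the origin and $\fint$ for an average. For $a,b\in\RR^d$ let $a\wedge b=(a_ib_j-a_jb_i)_{i<j}$. In three dimensions this is the cross product, up to the order and signs of the components. We will use Lagrange's identity
\begin{equation}\label{lagrange}
(a\wedge b)\cdot(a\wedge n)=|a|^2\,b\cdot n-(a\cdot b)(a\cdot n).
\end{equation}
Matrices carry the Euclidean norm, and $A^\circ=A-\frac12(\tr A)I$. The vorticity is the antisymmetric matrix $\Omega_{ij}=\partial_ju_i-\partial_iu_j$. For smooth divergence free fields,
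\begin{equation}\label{lamb}
\nabla\cdot(u\otimes u)^\circ=\Omega u,\qquad \|\Omega\|_2^2=2\|\nabla u\|_2^2,
\end{equation}
the second identity holding for $u\in H^1$.

Let $\Delta_q$, $q\ge-1$, be the Littlewood--Paley projections. The space $\bes$ is normed by $\sup_q2^{q/3}\|\Delta_qf\|_3$, and $\van$ is the subspace on which $2^{q/3}\|\Delta_qf\|_3\to0$. Since $\|\delta_hf\|_3\le C\sum_q\min(1,2^q|h|)\|\Delta_qf\|_3$, we have
\begin{equation}\label{besov}
\int_0^T\|\delta_hu\|_3^3\,dt=
\begin{cases}O(|h|)&\text{if }u\in L^3(0,T;\bes),\\ o(|h|)&\text{if }u\in L^3(0,T;\van).\end{cases}
\end{equation}

The heat semigroup is denoted by $P_s=e^{s\Delta}$ and its kernel by $G_s$. Recall that
\begin{equation}\label{gauss}
G_s+\sqrt s\,|\nabla G_s|\le CG_{2s}.
\end{equation}

\section{Energy flux and alignment}\label{s:flux}

\subsection{Weak solutions}
As in \cite{CCFS}, a weak solution is a divergence free field $u\in C_w([0,T];L^2(\RR^d))$ that satisfies the momentum equation against divergence free test fields in $C^1([0,T];\mathcal S)$.

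Let $\rho$ be a radial Schwartz function of integral one. Put $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$, $f_\ell=\rho_\ell*f$, and
\[
\tau_\ell=(u\otimes u)_\ell-u_\ell\otimes u_\ell,\qquad \pi_\ell=\tau_\ell:\nabla u_\ell,\qquad \Pi_\ell=\int_{\RR^d}\pi_\ell\,dx .
\]
The mollified equation shows that $u_\ell$ is Lipschitz in time with values in $L^2$, and that $\frac12\frac{d}{dt}\|u_\ell\|_2^2=\Pi_\ell$. Hence, for every $t$ and every choice of $\rho$,
\begin{equation}\label{global}
E(t)-E(0)=\lim_{\ell\to0}\int_0^t\Pi_\ell\,dt'.
\end{equation}
If in addition $u\in L^3_{t,x}$, then $p\in L^{3/2}_{t,x}$. Multiplying the mollified equation by $u_\ell$ gives the local balance \cite{CET,DR}
\begin{equation}\label{local}
\partial_t\frac{|u|^2}2+\nabla\cdot\Big(u\Big(\frac{|u|^2}2+p\Big)\Big)=\lim_{\ell\to0}\pi_\ell\quad\text{in }\mathcal D'.
\end{equation}
We say that energy is conserved \emph{locally} if this distribution vanishes.

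\subsection{Energy flux}
In this subsection and the next, $\rho\ge0$ is supported in $B_{1/2}$. Define
\[
\cW_\ell(u)=\frac1\ell\int_{\RR^d}\fint_{B_\ell}\fint_{B_\ell}|\delta_hu\wedge\delta_ku|\,|\delta_hu|\,dh\,dk\,dx .
\]

\begin{prop}\label{p:wedge}
Every divergence free field $u\in L^2$ satisfies
\[
\|\pi_\ell\|_1\le C\,\cW_\ell(u),
\]
where $C$ depends only on $d$ and $\rho$.
\end{prop}

Together with \eqref{global} and \eqref{local}, this gives the following theorem.

\begin{thm}\label{main}
Every weak solution satisfies
\[
\sup_{t\le T}|E(t)-E(0)|\le C\liminf_{\ell\to0}\int_0^T\cW_\ell(u)\,dt .
\]
If the right hand side vanishes, then energy is conserved. If moreover $u\in L^3_{t,x}$, it is conserved locally.
\end{thm}

\begin{proof}[Proof of Proposition \ref{p:wedge}]
For three points $y,z,w$ put $a=u(y)-u(z)$ and $b=u(w)-u(z)$. Then
\begin{equation}\label{cov}
\tau_\ell(x)=\frac12\iint\rho_\ell(x-y)\rho_\ell(x-z)\,a\otimes a\,dy\,dz .
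\end{equation}
Fix $x,y,z$ and let $n=\nabla\rho_\ell(x-w)$. Since $\int n\,dw=0$,
\[
\nabla u_\ell(x)=\int b\otimes n\,dw,\qquad \int b\cdot n\,dw=\nabla\cdot u_\ell(x)=0 .
\]
By \eqref{lagrange},
\begin{align*}
a\otimes a:\nabla u_\ell(x)&=\int\big[(a\cdot b)(a\cdot n)-|a|^2\,b\cdot n\big]\,dw\\
&=-\int(a\wedge b)\cdot(a\wedge n)\,dw .
\end{align*}
We arrive at the exact formula
\[
\pi_\ell(x)=-\frac12\iiint\rho_\ell(x-y)\rho_\ell(x-z)\,(a\wedge b)\cdot\big(a\wedge\nabla\rho_\ell(x-w)\big)\,dw\,dy\,dz .
\]
The integral $\int\rho_\ell(x-y)\rho_\ell(x-z)|\nabla\rho_\ell(x-w)|\,dx$ is at most $C\ell^{-2d-1}$. It vanishes unless $h=y-z$ and $k=w-z$ lie in $B_\ell$. As $a=\delta_hu(z)$ and $b=\delta_ku(z)$, the proposition follows.
\end{proof}

Writing the flux through increments goes back to \cite{CET}. The subtraction of the divergence is a frame independent form of the substitution $\partial_3u_3=-\partial_1u_1-\partial_2u_2$ used in \cite{WWY}.

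To compare Theorem~\ref{main} with earlier criteria, set
\begin{align*}
S_\ell&=\frac1\ell\int_0^T\!\!\int\fint_{B_\ell}|\delta_hu|^3\,dh\,dx\,dt,\\
S_\ell^\perp&=\inf_e\frac1\ell\int_0^T\!\!\int\fint_{B_\ell}|\delta_hu\wedge e(t,x)|^3\,dh\,dx\,dt,
\end{align*}
where the infimum is over all measurable fields of unit vectors. Clearly $S_\ell^\perp\le S_\ell$.

\begin{cor}\label{c:line}
A weak solution conserves energy if $\liminf_{\ell\to0}S_\ell^2S_\ell^\perp=0$. In particular, for a solution in $L^3(0,T;\bes)$ it suffices that $\liminf_{\ell\to0}S^\perp_\ell=0$.
\end{cor}

\begin{proof}
For a unit vector $e$ we have $|a\wedge b|\le|a||b\wedge e|+|b||a\wedge e|$. H\"older's inequality then gives $\int_0^T\cW_\ell\,dt\le2(S_\ell^2S_\ell^\perp)^{1/3}$.
\end{proof}

By \eqref{besov}, the hypothesis of \cite{CCFS} implies $S_\ell\to0$, and so does that of \cite{FW}. Theorem~1.1 of \cite{WWY} corresponds to the constant choice $e=e_3$.

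\subsection{Energy flux summed over dyadic scales}\label{s:sum}
For bounded $u$ the trivial estimate is $\cW_\ell\le C\|u\|_\infty^2\,\ell^{-1}\fint_{B_\ell}\|\delta_hu\|_1\,dh$. It turns out that essentially the same quantity controls all larger scales at once.

\begin{prop}\label{p:sum}
For every bounded vector field $u$ and every $\ell>0$,
\[
\sum_{n=0}^\infty\cW_{2^n\ell}(u)\le C_d\,\|u\|_\infty^2\,\frac1\ell\fint_{B_{6d\ell}}\|\delta_hu\|_1\,dh .
\]
\end{prop}

There are at least $\frac12\log_2(1/\ell)$ scales $2^n\ell$ between $\ell$ and $\sqrt\ell$. We integrate the proposition in time and apply Theorem~\ref{main} at the one among them where $\int_0^T\cW\,dt$ is smallest. This yields the next result.

\begin{thm}\label{t:log}
Every bounded weak solution satisfies
\[
\sup_{t\le T}|E(t)-E(0)|\le C\|u\|_{L^\infty_{t,x}}^2\liminf_{\ell\to0}\frac1{\ell\log(1/\ell)}\int_0^T\!\!\fint_{B_\ell}\|\delta_hu\|_1\,dh\,dt .
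\]
If the right hand side vanishes, then energy is conserved, both globally and locally.
\end{thm}

\begin{proof}[Proof of Proposition \ref{p:sum}]
We first treat a measurable map $c$ of $\RR^d$ into a finite set, whose values we call colors. Put
\[
g(h)=|\{y:c(y+h)\ne c(y)\}|,\qquad \bar g(R)=\fint_{B_R}g(h)\,dh,
\]
and assume that $\bar g(6d\ell)<\infty$. Checking cases, we see that
\[
\one_{c(y+h)\ne c(y)}+\one_{c(y-h)\ne c(y)}-\one_{c(y+h)\ne c(y-h)}
\]
is nonnegative, and is at least $1$ when both $c(y+h)$ and $c(y-h)$ differ from $c(y)$. Its integral in $y$ is $2g(h)-g(2h)$. In particular $\bar g(2R)\le2\bar g(R)$.

Let $N_R$ be the set of points $y$ whose color occupies less than $2/5$ of the ball $y+B_R$. For such $y$, the set $\{h\in B_R:c(y+h)\ne c(y)\}$ and its reflection each fill more than $3/5$ of $B_R$. Their intersection therefore fills more than $1/5$ of it. Consequently $|N_R|\le5(2\bar g(R)-\bar g(2R))$, that is,
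\begin{equation}\label{tele}
\frac{|N_R|}R\le10\Big(\frac{\bar g(R)}R-\frac{\bar g(2R)}{2R}\Big).
\end{equation}

Now let $h,k\in B_r$ and $R=6dr$, and suppose that $x$, $x+h$, $x+k$ have three different colors. Then one of these points lies in $N_R$. Otherwise $x+B_{R+r}$ would contain three disjoint sets, each of measure at least $\frac25|B_R|$. This is impossible, because $(1+\frac1{6d})^d<e^{1/6}<\frac65$. Hence
\[
\Gamma_r:=\fint_{B_r}\fint_{B_r}\big|\{x:\ x,\,x+h,\,x+k\text{ have three colors}\}\big|\,dh\,dk\le3|N_{6dr}| .
\]
The right hand side of \eqref{tele} telescopes, and we obtain
\begin{equation}\label{colors}
\sum_{n=0}^\infty\frac{\Gamma_{2^n\ell}}{2^n\ell}\le\frac{30\,\bar g(6d\ell)}{\ell}.
\end{equation}

We return to $u$, and may assume that the right hand side in the proposition is finite. Let $U=\|u\|_\infty$ and fix $i<j$. For $\sigma,\sigma'\in(-U,U)$ consider the coloring
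\[
c^{\sigma\sigma'}=\big(\one_{u_i>\sigma},\one_{u_j>\sigma'}\big)\in\{0,1\}^2 .
\]
By the layer cake formula and bilinearity,
\[
\delta_hu_i\,\delta_ku_j-\delta_hu_j\,\delta_ku_i=\int_{-U}^U\int_{-U}^U\delta_hc^{\sigma\sigma'}\wedge\delta_kc^{\sigma\sigma'}\,d\sigma\,d\sigma' .
\]
The integrand has modulus at most $1$, and it vanishes unless $x$, $x+h$, $x+k$ have three different colors. The layer cake formula also gives
\[
\int_{-U}^U\int_{-U}^Ug^{\sigma\sigma'}(h)\,d\sigma\,d\sigma'\le2U\big(\|\delta_hu_i\|_1+\|\delta_hu_j\|_1\big).
\]
It remains to integrate \eqref{colors} in $\sigma,\sigma'$, sum over $i<j$, and bound the factor $|\delta_hu|$ in $\cW$ by $2U$.
\end{proof}

The idea of bounding the total failure of monotonicity along lines by a perimeter comes from quantitative differentiation; see Cheeger, Kleiner and Naor \cite{CKN}.

\subsubsection*{Example of an admissible field outside the critical space}
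Let $\Sigma$ be the union of the shells $1+2^{-k^3}<|x|<1+2^{1-k^3}$, $k\ge1$, and let
\[
u=\one_\Sigma(x)\,(-x_2,x_1,0,\dots,0).
\]
This field is divergence free, and for $d=2$ it is a steady solution. About $\log^{1/3}(1/|h|)$ of the shells are thicker than $|h|$, and the others have total volume $O(|h|)$. Thus $\|\delta_hu\|_1$ and $\|\delta_hu\|_3^3$ are both comparable to $|h|\log^{1/3}(1/|h|)$ for small $h$. The field satisfies the conditions of Theorems~\ref{main} and~\ref{t:log}, although $S_\ell\to\infty$.

\subsection{Construction of a bounded field with non-vanishing flux}\label{s:example}
We use interacting triads, as in \cite{E,CCFS}. Here the triads of different scales are placed in disjoint balls.

\begin{prop}\label{p:example}
There is a bounded divergence free field $u\in L^2(\RR^d)$, with values in a two dimensional plane, such that
\[
\|\delta_hu\|_3^3\le C|h|,\qquad\|\delta_hu\|_1\le C|h|\log(2+1/|h|),
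\]
and $\lim_{\ell\to0}\Pi_\ell$ exists and is nonzero for every kernel $\rho$.
\end{prop}

\begin{proof}
Put $\kappa_n=2^{n/2}$. Choose $k_0,k_1,k_2$ in the $(y_1,y_2)$-plane with $k_0+k_1+k_2=0$ and $|k_j|=\kappa_j$. They form a nondegenerate triangle. Let $\Psi_j=\cos(k_j\cdot y)$, $\Psi=\Psi_0+\Psi_1+\Psi_2$ and $V=\nabla^\perp\Psi$, where $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$.

Denote the spatial mean by $\langle\cdot\rangle$. The form $\langle f_0\nabla^\perp f_1\cdot\nabla f_2\rangle$ is totally antisymmetric. On $(\Psi_0,\Psi_1,\Psi_2)$ it takes the value $\gamma=-\frac14k_1\times k_2\ne0$. Therefore
\[
\langle V\otimes V:\nabla\nabla^\perp\Psi_j\rangle=\langle\Psi_j\,V\cdot\nabla\Delta\Psi\rangle=\gamma\big(|k_{j+1}|^2-|k_{j+2}|^2\big),
\]
with indices modulo $3$. The three values are $-2\gamma$, $3\gamma$ and $-\gamma$. With $m(r)=\hat\rho(re_1)^2$, the mean flux of $V$ at scale $r$ is
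\[
\overline\Pi(r)=\gamma\big(-2m(r)+3m(\sqrt2\,r)-m(2r)\big).
\]
The sum over scales telescopes:
\begin{equation}\label{triadsum}
\sum_{n\ge0}\overline\Pi(\kappa_n\ell)=\gamma\big(m(\sqrt2\,\ell)-2m(\ell)\big)\longrightarrow-\gamma\qquad(\ell\to0).
\end{equation}

Take $\chi\in C_0^\infty(B_1)$ with $\int\chi^3=1$. For $R\ge1$ let $V^R=\nabla^\perp(\chi(y/R)\Psi)$. This field is supported in $B_R$ and equals $\chi(y/R)V+O(1/R)$ in $C^1$. We have
\[
\Pi_r(V^R)=\int V^R\otimes V^R:\nabla(\rho_r*\rho_r*V^R)\,dy,
\]
so $R^{-d}\Pi_r(V^R)\to\overline\Pi(r)$ as $R\to\infty$, uniformly for $r$ in compact subsets of $(0,\infty)$. Also $\|\delta_hV^R\|_3^3\le CR^d\min(1,|h|^3)$. By \eqref{cov} and H\"older's inequality it follows that
\begin{equation}\label{dom}
R^{-d}|\Pi_r(V^R)|+|\overline\Pi(r)|\le C\min(r^2,1/r).
\end{equation}

Now set $R_n=\kappa_n^{1-1/d}$ and
\[
u=\sum_{n\ge0}u^n,\qquad u^n(x)=V^{R_n}\big(\kappa_n(x-4ne_1)\big).
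\]
The supports are at mutual distance at least $2$ and have volume $O(\kappa_n^{-1})$. Hence $u\in L^2\cap L^\infty$. For $|h|\le1$ and $q=1,3$,
\[
\|\delta_hu\|_q^q\le C\sum_n\kappa_n^{-1}\min(1,\kappa_n|h|)^q,
\]
which gives the two stated bounds. They are trivial for $|h|>1$.

The interactions between different $u^n$ contribute to $\Pi_\ell(u)$ at most $C\|u\|_2^2\|u\|_\infty\int_{|z|\ge2}|\nabla(\rho_\ell*\rho_\ell)|\,dz=o(1)$. By scaling,
\[
\Pi_\ell(u)=\sum_nR_n^{-d}\,\Pi_{\kappa_n\ell}(V^{R_n})+o(1).
\]
Compare this sum with \eqref{triadsum}. By \eqref{dom}, the terms with $\kappa_n\ell\notin[1/A,A]$ contribute $O(1/A)$ to each. The remaining terms are $O(\log A)$ in number, and for them $R_n\to\infty$ as $\ell\to0$. Letting $\ell\to0$ and then $A\to\infty$, we find $\Pi_\ell(u)\to-\gamma$.
\end{proof}

As far as the flux is concerned, then, the rate in Theorem~\ref{t:log} is optimal. Likewise the line spanned by $e$ in Corollary~\ref{c:line} cannot be replaced by a plane.

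\section{Conditions on the vorticity}\label{s:vort}

The vorticity does not control $\nabla u$ in $L^1$, so a different argument is needed. It rests on the antisymmetry of $\Omega$.

\subsection{Measure vorticity}
Take $\rho$ compactly supported. The next statement is purely local.

\begin{prop}\label{p:measure}
Let $u$ be a bounded divergence free field with $\Omega\in L^1_t\mathcal M_{x,\mathrm{loc}}$. Then $\pi_\ell\to0$ in $\mathcal D'$. In particular, a bounded weak solution with such vorticity conserves energy locally.
\end{prop}

\begin{proof}
Write $\Omega=\xi\mu$, where $\mu$ is a positive measure in space-time and $\xi$ is antisymmetric with $|\xi|=1$. Every sequence $\ell\to0$ has a subsequence along which $\rho_\ell*u_\ell$ converges weak-$*$ in $L^\infty(\mu)$ to some $\bar u$. For a test function $\phi$, the difference $(\phi u_\ell)_\ell-\phi\,\rho_\ell*u_\ell$ tends to zero uniformly. Hence $\Omega_\ell u_\ell\to\xi\bar u\,\mu$ in $\mathcal D'$, and \eqref{lamb} gives
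\[
F:=\nabla\cdot(u\otimes u)^\circ=\xi\bar u\,\mu .
\]
We have $\pi_\ell=\tau_\ell^\circ:\nabla u_\ell$, $\nabla\cdot\tau_\ell^\circ=F_\ell-\Omega_\ell u_\ell$ and $u_\ell\cdot\Omega_\ell u_\ell=0$. Since $\tau_\ell\to0$ in $L^1_{\mathrm{loc}}$,
\[
\iint\phi\,\pi_\ell=-\iint\phi\,u_\ell\cdot F_\ell+o(1)=-\int\phi\,(\rho_\ell*u_\ell)\cdot\xi\bar u\,d\mu+o(1).
\]
The limit is $-\int\phi\,\bar u\cdot\xi\bar u\,d\mu=0$.
\end{proof}

The use of \eqref{lamb} with a double mollification is taken from \cite{Inv}. There $\bar u$ is a pointwise limit, whose existence has to be assumed. A weak limit always exists, and it suffices.

\subsection{Logarithmic growth of the vorticity}
We now mollify with the heat kernel. In this subsection $u_s=P_su$ and $\Omega_s=P_s\Omega$, and $\tau_s,\pi_s$ are the corresponding stress and flux density, at length scale $\sqrt s$. All norms are taken over $(0,T)\times\RR^d$. For $\alpha,\beta\ge0$ consider the conditions
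\begin{align}
\|\Omega_s\|_1&\le C\log^\alpha(2+1/s)&&\text{for all }s>0,\label{V}\\
\|\delta_hu\|_3^3&\le C|h|\log^\beta(2+1/|h|)&&\text{for all }h\ne0.\label{B}
\end{align}

\begin{prop}\label{p:vort}
Let $u\in L^\infty(0,T;L^2\cap L^\infty)$ be divergence free and satisfy \eqref{V}. Assume either that $\alpha<1/2$, or that \eqref{B} holds with $\alpha+\beta<1$. Then there is a sequence $s\to0$ along which $\iint\phi\,\pi_s\to0$ for every bounded $\phi(t,x)$ with bounded spatial gradient.
\end{prop}

We apply this with $\phi=\one_{[0,t]}$ in \eqref{global}, and with test functions in \eqref{local}.

\begin{thm}\label{t:vort}
A bounded weak solution satisfying \eqref{V} conserves energy, globally and locally, in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha<1/2$;
\item[(ii)] \eqref{B} holds with $\alpha+\beta<1$. This includes every $\alpha<1$ when $u\in L^3(0,T;\bes)$.
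\end{itemize}
\end{thm}

The field of Proposition~\ref{p:example} satisfies \eqref{B} with $\beta=0$. It satisfies \eqref{V} with $\alpha=1$, because $\|\Omega_s\|_1\le C\int|\nabla G_s(h)|\,\|\delta_hu\|_1\,dh$. Thus Proposition~\ref{p:vort} fails at $\alpha=1$, $\beta=0$.

\begin{proof}[Proof of Proposition \ref{p:vort}]
By homogeneity we may assume $|u|\le1$. Constants may depend on $u$ and $\phi$. Write $\Lambda_s=\log(2+1/s)$.

\emph{Step 1. Estimates at one scale.} By \eqref{lamb}, \eqref{V} and the bound $\|\Omega_r\|_\infty\le Cr^{-1/2}$,
\begin{equation}\label{tauL1}
\|\tau_s\|_1\le\iint\tr\tau_s=\|u\|_2^2-\|u_s\|_2^2=\int_0^s\|\Omega_r\|_2^2\,dr\le C\sqrt s\,\Lambda_s^\alpha .
\end{equation}
Define $\theta_s\ge0$ by
\[
\theta_s(t,x)^3=\int G_s(h)\,|u(t,x+h)-u_s(t,x)|^3\,dh .
\]
Then $\tr\tau_s\le\theta_s^2$, $\theta_s^3\le2\tr\tau_s$, and $\|\theta_s\|_3^3\le8\int G_s(h)\|\delta_hu\|_3^3\,dh$. Under either hypothesis, therefore,
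\begin{equation}\label{theta}
\|\theta_s\|_3^3\le C\sqrt s\,\Lambda_s^\beta\qquad\text{with }\alpha+\beta<1.
\end{equation}
In the case $\alpha<1/2$ we take $\beta=\alpha$ and use \eqref{tauL1}.

Let $F_s=\nabla\cdot P_s(u\otimes u)^\circ$ and $X_s=(\Omega_s,F_s)$. By \eqref{lamb},
\begin{equation}\label{F}
F_s-\Omega_su_s=\nabla\cdot\tau_s^\circ .
\end{equation}
From \eqref{gauss} and \eqref{cov} we get
\[
|\nabla u_s|\le Cs^{-1/2}\theta_{2s},\qquad|\nabla\tau_s|\le Cs^{-1/2}\tr\tau_{2s}.
\]
Combining these with \eqref{F}, \eqref{V} and \eqref{tauL1},
\begin{equation}\label{X}
|X_s|\le Cs^{-1/2}\theta_{2s},\qquad H(s):=\|X_s\|_1\le C\Lambda_s^\alpha .
\end{equation}

\emph{Step 2. Choice of scales.} Since $X_{s+r}=P_rX_s$, the function $H$ is nonincreasing. Let $N$ be a large integer and $L=\lceil2\log_2N\rceil$. The range $[2^{-2N},2^{-N}]$ contains $\lfloor N/L\rfloor$ consecutive intervals $[a,b]$ with $b=2^La$. By \eqref{X}, one of them satisfies
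\begin{equation}\label{D}
D:=H(a)-H(b)\le CLN^{\alpha-1}.
\end{equation}
Fix this interval. Put $\mu=|X_a|$, and write $X_a=(\xi,Y)\mu$ with $\xi$ antisymmetric and $|\xi|^2+|Y|^2=1$. Let $w=u_a$. Consider the measure
\[
d\nu=G_{b-a}(x-y)\,\mu(t,y)\,dt\,dx\,dy,
\]
of total mass $H(a)$. We regard $\xi,Y,w$ as functions of $(t,y)$. Let $\bar\xi,\bar Y,\bar w$ be their conditional expectations under $\nu$ given $(t,x)$, set equal to zero where $\bar\mu:=P_{b-a}\mu$ vanishes. Then $|\bar w|\le1$ and $(\bar\xi,\bar Y)\bar\mu=X_b$. Hence
\begin{equation}\label{var1}
\begin{split}
\int\big(|\xi-\bar\xi|^2+|Y-\bar Y|^2\big)\,d\nu&=\iint\Big(1-\frac{|X_b|^2}{\bar\mu^2}\Big)\bar\mu\\
&\le2\iint(\bar\mu-|X_b|)=2D .
\end{split}
\end{equation}

\emph{Step 3. The variance of $w$.} We claim that
\begin{equation}\label{var2}
\int|w-\bar w|^2\,d\nu\le CL^2N^\beta .
\end{equation}
The conditional expectation minimizes the left hand side, so we may replace $\bar w$ by $u_b(t,x)$. Let $s_k=2^ka$. Then $\nu$ is the marginal in $(t,y_0,y_L)=(t,y,x)$ of the measure
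\[
\mu(t,y_0)\prod_{k=0}^{L-1}G_{s_k}(y_{k+1}-y_k)\,dt\,dy_0\cdots dy_L .
\]
The difference $u_a(y_0)-u_b(y_L)$ is the sum of the $L$ terms $u_{s_k}(y_k)-u_{2s_k}(y_{k+1})$.

Fix $k$ and put $s=s_k$. The marginal in $(t,y_k)$ has density $P_{s-a}\mu$. This exceeds $|X_s|$ by a nonnegative function of integral $H(a)-H(s)\le D$. The square of the $k$-th term therefore has integral at most
\[
4D+\iiint|X_s(t,y)|\,G_s(x-y)\,|u_s(t,y)-u_{2s}(t,x)|^2\,dt\,dx\,dy .
\]
By Jensen's inequality, $\int G_s(x-y)|u_s(y)-u_{2s}(x)|^3\,dy\le\theta_{2s}(x)^3$. By H\"older's inequality, \eqref{X} and \eqref{theta}, the triple integral is at most
\[
\|X_s\|_3\|\theta_{2s}\|_3^2\le Cs^{-1/2}\|\theta_{2s}\|_3^3\le CN^\beta .
\]
Since $D\le C$, the triangle inequality gives \eqref{var2}.

\emph{Step 4. The flux.} Let $f=Y-\xi w$. Then $|f|\le2$, and $\mu f=\nabla\cdot\tau_a^\circ$ by \eqref{F}. We integrate by parts in $\pi_a=\tau_a^\circ:\nabla w$, and then replace $\phi(t,y)$ by $\phi(t,x)$. By \eqref{tauL1} and \eqref{X},
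\[
-\iint\phi\,\pi_a=\int\phi(t,x)\,f\cdot w\,d\nu+O(\sqrt b\,N^\alpha).
\]
Split $w=\bar w+(w-\bar w)$. The first part gives
\begin{align*}
\Big|\int\phi\,f\cdot\bar w\,d\nu\Big|&=\Big|\iint\tau_a^\circ:\nabla P_{b-a}(\phi\bar w)\Big|\\
&\le\frac{C\|\tau_a\|_1}{\sqrt{b-a}}\le C2^{-L/2}N^\alpha\le CN^{\alpha-1}.
\end{align*}
For the second part, the antisymmetry of $\xi$ yields
\[
f\cdot(w-\bar w)=(Y-\xi\bar w)\cdot(w-\bar w).
\]
The vector $\phi\,(\bar Y-\bar\xi\bar w)$ depends only on $(t,x)$, so it is orthogonal to $w-\bar w$ in $L^2(\nu)$. Consequently
\[
\int\phi\,f\cdot(w-\bar w)\,d\nu=\int\phi\,\big[(Y-\bar Y)-(\xi-\bar\xi)\bar w\big]\cdot(w-\bar w)\,d\nu .
\]
By \eqref{var1} and \eqref{var2}, this is at most $CL\sqrt{DN^\beta}$ in modulus. In view of \eqref{D},
\[
\Big|\iint\phi\,\pi_a\Big|\le C\big(L^{3/2}N^{(\alpha+\beta-1)/2}+N^{\alpha-1}+2^{-N/2}N^\alpha\big).
\]
The right hand side tends to zero as $N\to\infty$, and the choice of $a$ did not depend on $\phi$.
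\end{proof}

Inequality \eqref{var1} says that the decay of an $L^1$ norm under diffusion controls the oscillation of a direction. For the vorticity of viscous flows this mechanism appears in Constantin \cite{C}.

We conclude with a linear space that contains both the class of \cite{CCFS} and bounded vortex sheets of arbitrary geometry.

\begin{cor}
Let $u=v+w$ be a weak solution, where $v\in L^3(0,T;\van)$, and $w\in L^\infty(0,T;L^2\cap L^\infty)$ is divergence free with vorticity in $L^1(0,T;\mathcal M(\RR^d))$. Then $u$ conserves energy.
\end{cor}

\begin{proof}
The field $w$ satisfies \eqref{V} with $\alpha=0$, so $\|\theta_s(w)\|_3=O(s^{1/6})$ by \eqref{theta}. By \eqref{besov}, $\|\theta_s(v)\|_3=o(s^{1/6})$. The flux density is the restriction to the diagonal of the trilinear expression
\[
\big(P_s(f\otimes g)-f_s\otimes g_s\big):\nabla k_s,
\]
which is bounded pointwise by $Cs^{-1/2}\theta_s(f)\theta_s(g)\theta_{2s}(k)$. Hence $\|\pi_s(u)-\pi_s(w)\|_1\to0$. The conclusion follows from \eqref{global} and Proposition~\ref{p:vort} applied to $w$.
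\end{proof}

\end{document}
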